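\documentclass[11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Long cycles and average degree in subgraphs of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Subgraphs of the hypercube contain paths that are exponentially long in their degree.
Long (2013) conjectured that (1) every subgraph of a hypercube with average degree at least $d$ has a path of length $2^d-1$, and (2) every subgraph of a torus $C_3^N$ with average degree at least $d$ has a path of length at least $3^{d/2}-1$.
We prove both conjectures for all sufficiently large integers $d$.

They follow from an Erd\H{o}s--Gallai theorem for Hamming graphs: for fixed $q\ge2$ and every large integer $d$, an $n$-vertex subgraph of $K_q^N$ with more than $d(n-1)/2$ edges has a cycle of length at least $q^{d/(q-1)}$.
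When $q-1$ divides $d$, neither the number of edges nor the length can be improved.
We also find paths of asymptotically optimal length between two prescribed vertices, and we prove a stability theorem.
\end{abstract}

\section{Introduction}
\noindent
One of the oldest questions of extremal graph theory asks how long a cycle is forced by a condition on degrees.
All graphs here are finite and simple.
We study this question for subgraphs of the hypercube and, more generally, of Hamming graphs.

Dirac \cite{Dir} showed that minimum degree $d\ge 2$ forces a cycle of length at least $d+1$.
Erd\H{o}s and Gallai \cite{EG} reached the same conclusion for every $n$-vertex graph with more than $d(n-1)/2$ edges.
Such results are often proved through paths with prescribed ends.
For instance, Fan \cite{Fan} showed that any two vertices of a 2-connected graph are joined by a path whose length is at least the average degree of the other vertices.
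Liu and Ma \cite{LM} found many paths with prescribed ends whose lengths form an arithmetic progression, and deduced Thomassen's conjectures on cycle lengths modulo even integers.
Their method was developed further in \cite{GHLM,LMZ}.

Much longer cycles appear when small subgraphs are sparse; see Sudakov and Verstra\"ete \cite{SV} for graphs of large girth.
Let $Q_N$ denote the $N$-dimensional hypercube.
Long \cite{Long} proved that a subgraph of $Q_N$ with minimum degree $d\ge2$ has a cycle of length at least $2^d$, which is optimal.
For average degree $d$ this gives only a path of length $2^{d/2}-1$.
Haslegrave, Hu, Kim, Liu, Luan and Wang \cite{Crux} used sublinear expanders to find a cycle of length $2^{d-o(d)}$, and proved the corresponding bound for Hamming graphs.
To our knowledge these are the best previous bounds.
We remove the error term.

\subsection{Long paths and cycles in Hamming graphs}
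\noindent
Fix an integer $q\ge2$. All constants may depend on $q$.
The {\em Hamming graph} $K_q^N$ has vertex set $\{0,\dots,q-1\}^N$, and two words are adjacent when they differ in exactly one coordinate.
Thus $K_2^N=Q_N$ and $K_3^N=C_3^N$.
A {\em $q$-cubical graph} is a subgraph of some $K_q^N$ with at least one vertex.
It need not be induced, and none of our bounds depends on $N$.
A {\em subcube of dimension $j$} is a copy of $K_q^j$ obtained by fixing all but $j$ coordinates.

We start with paths between two given vertices.

\begin{theorem}\label{thm:path}
For every $\eps>0$ the following holds for all sufficiently large real $d$.
Let $G$ be a $q$-cubical graph with average degree at least $d$, and let $x,y$ be distinct vertices such that $G+xy$ is 2-connected.
Then $G$ has a path from $x$ to $y$ of length at least $(1-\eps)q^{d/(q-1)}$.
\end{theorem}

\noindent Subcubes show that this is asymptotically optimal.
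For cycles we obtain an exact statement, which is our main result.

\begin{theorem}\label{thm:cycle}
Let $d$ be a sufficiently large integer.
Every $q$-cubical graph with $n$ vertices and more than $d(n-1)/2$ edges has a cycle of length at least $q^{d/(q-1)}$.
\end{theorem}

\noindent Suppose that $d=(q-1)D$ for an integer $D$.
The graph $K_q^D$ shows that the length cannot be increased.
The number of edges cannot be decreased either.
Take any number of copies of $K_q^D$ minus a vertex, which use disjoint sets of coordinates and share one vertex.
Their union has exactly $d(n-1)/2$ edges, and all its cycles are shorter than $q^D$.

Among 2-connected graphs, the subcube is separated from all other examples by a constant factor.
Put $\sigma=q^{-2/(q-1)}$, so that $\sigma=1/4$ for the hypercube.

\begin{theorem}\label{thm:stab}
Let $\eps>0$ and let $D$ be a sufficiently large integer.
A 2-connected $q$-cubical graph with average degree at least $(q-1)D$ either is a subcube of dimension $D$, or has a cycle of length at least $(1+\sigma-\eps)q^D$.
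\end{theorem}

\noindent For $q=2$ the constant $5/4$ is optimal.
Indeed, joining a copy of $Q_{D-2}$ by a matching to a parallel subcube of $Q_D$ gives a graph with average degree exactly $D$ and $\frac54\cdot2^D$ vertices.

\subsection{Two conjectures of Long}
\noindent
Long proposed that subcubes remain extremal when minimum degree is replaced by average degree; see also the discussion in \cite{Crux}.

\begin{conjecture}[Long \cite{Long}]\label{conj:cube}
Every subgraph of $Q_N$ with average degree at least $d$ has a path of length at least $2^d-1$.
\end{conjecture}

\begin{conjecture}[Long \cite{Long}]\label{conj:torus}
Every subgraph of $C_3^N$ with average degree at least $d$ has a path of length at least $3^{d/2}-1$.
\end{conjecture}

An $n$-vertex graph with average degree at least $d$ has more than $d(n-1)/2$ edges.
So the cases $q=2$ and $q=3$ of Theorem \ref{thm:cycle} give the following.

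\begin{theorem}\label{thm:long}
There is $d_0$ such that Conjectures \ref{conj:cube} and \ref{conj:torus} hold for every integer $d\ge d_0$ and every $N$.
\end{theorem}

\noindent We do not settle the finitely many integers $d<d_0$.

\subsection{Method, notation and organization}
\noindent
We use the rooted setting of Liu and Ma \cite{LM}, and one step of our proof resembles their core method.
They fix two roots and choose an extremal subgraph, the core, so that the rest of the graph keeps enough of its degree.
Paths found in the rest are then concatenated with paths in the core.
They handle a small separation by solving the rooted problem on both sides and adding the lengths.
(Paths with prescribed ends are also central in \cite{Long}.)

Our core is a longest path between the roots.
In a Hamming graph, deleting such a core hardly changes the average degree unless the core occupies a positive fraction of the vertices.
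This reduces the problem to graphs whose order is within a constant factor of the smallest possible.
We show that these graphs, if well connected, have almost spanning paths between any two vertices.

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$.
An edge {\em meets} a set if it has at least one end there.
A {\em separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$; its {\em order} is $|A\cap B|$.
A path between two sets has no internal vertex in either set.
The {\em direction} of an edge of $K_q^N$ is the coordinate in which its ends differ.
We use the standard facts that $K_q^j$ is edge-transitive, and Hamiltonian for $j\ge2$.

Logarithms and entropies are taken to base $q$, and entropy is denoted by $h$.
We normalize the average degree by setting
\[
\rho(G)=\frac{2e(G)}{(q-1)|G|}.
\]
From now on $d$ and $D$ are always related by $d=(q-1)D$.
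Asymptotic notation refers to $D\to\infty$ and is uniform over all graphs under consideration.

Section \ref{sec:edges} collects estimates on numbers of edges.
In Section \ref{sec:cover} we cover graphs of small order by few cycles.
Theorem \ref{thm:path} is proved in Section \ref{sec:paths}, and Theorems \ref{thm:cycle} and \ref{thm:stab} in Section \ref{sec:cycles}.
Section \ref{sec:remarks} discusses what remains open.

\section{Edges in Hamming graphs}\label{sec:edges}
\noindent
For a $q$-cubical graph $G$, let $\Phi(G)=|G|(\log|G|-\rho(G))$.
The first assertion of the next lemma is the classical edge-isoperimetric inequality.
We give the usual inductive proof, because we also need \eqref{eq:split}.

\begin{lemma}\label{lem:iso}
Every $q$-cubical graph $G$ satisfies $\rho(G)\le\log|G|$, with equality only if $G$ is a subcube.
Moreover, there is a constant $c_0>0$ with the following property.
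If $G$ has $n$ vertices and $e_i$ edges of direction $i$, and $\pi$ is the distribution of the $i$th coordinate of a uniformly random vertex, then
\begin{equation}\label{eq:split}
\Phi(G)\ \ge\ n\,h(\pi)-\frac{2e_i}{q-1}\ \ge\ c_0\,n\min\{1-\pi_{\max},\,1-h(\pi)\},
\end{equation}
where $\pi_{\max}$ is the largest entry of $\pi$.
\end{lemma}

\begin{proof}
Order the entries so that $\pi_1\ge\dots\ge\pi_q$, and let $G_1,\dots,G_q$ be the subgraphs induced by the corresponding values of coordinate $i$.
The edges between two of them form a matching, so $e_i\le n\sum_b(b-1)\pi_b$.
Hence the middle expression in \eqref{eq:split} is at least $n\,g(\pi)$, where
\[
g(\pi)=h(\pi)-\frac{2}{q-1}\sum_b(b-1)\pi_b .
\]
The function $g$ is strictly concave.
Let $u_j$ be the uniform distribution on $\{1,\dots,j\}$.
Then $g(u_j)=\log j-\frac{j-1}{q-1}$, which is zero for $j\in\{1,q\}$ and positive otherwise.
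Also $g((u_1+u_q)/2)>0$.
Let $c_0$ be the least of these positive values.

Write $\pi=\sum_j\lambda_ju_j$ as a convex combination.
By concavity,
\[
g(\pi)\ge c_0\Big(2\min\{\lambda_1,\lambda_q\}+\sum_{1<j<q}\lambda_j\Big)\ge c_0\min\{1-\lambda_1,1-\lambda_q\}.
\]
Since $\pi_{\max}\ge\lambda_1$ and $h(\pi)\ge\lambda_q$, the second inequality in \eqref{eq:split} follows.

Summing over the non-empty parts, we have the identity
\[
\Phi(G)=\sum_b\Phi(G_b)+n\,h(\pi)-\frac{2e_i}{q-1}.
\]
Applying it to a coordinate that is not constant on $V(G)$ gives $\Phi(G)\ge0$ by induction on $n$.
The first inequality in \eqref{eq:split} follows as well.
If $\Phi(G)=0$, then every non-constant coordinate $i$ has $h(\pi)=1$ and $e_i=(q-1)n/2$.
So each vertex has all its $q-1$ possible edges in each such direction, and $G$ is a subcube.
\end{proof}

In Section \ref{sec:cycles} we also use the exact form of the inequality.

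\begin{theorem}[Harper \cite{Harper} for $q=2$, Lindsey \cite{Lindsey}]\label{thm:lindsey}
Among the $n$-vertex subgraphs of $K_q^N$, the one induced by the base-$q$ expansions of $0,1,\dots,n-1$ has the largest number of edges.
\end{theorem}

The next lemma allows us to delete a core.

\begin{lemma}\label{lem:small}
For every $\eta>0$ there is $M\ge2$ such that the following holds for large $D$.
If $G$ is a $q$-cubical graph on $n$ vertices and $S\subseteq V(G)$ satisfies $|S|\le\min\{n/M,q^{2D}\}$, then at most $\eta Dn$ edges meet $S$.
\end{lemma}

\begin{proof}
Take $M>\max\{2,\,2q/\eta,\,q^{64q/\eta}\}$.
By Lemma \ref{lem:iso}, $S$ spans at most $qD|S|\le\eta Dn/2$ edges.
Suppose that more than $\eta Dn/2$ edges join $S$ to $T=V(G)-S$, and put $a=\eta D/4$.
In the bipartite graph formed by these edges, repeatedly delete vertices of $T$ of degree less than $a$ and vertices of $S$ of degree less than $Ma$.
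At most $2an=\eta Dn/2$ edges are lost, so a non-empty graph remains.

Let $j=\lfloor a/(4q)\rfloor\ge \eta D/(32q)$, and fix a remaining vertex of $S$.
We count the walks of length $2j$ from this vertex in the remaining graph whose edges have distinct directions.
At each step at most $2j(q-1)\le a/2$ edges are forbidden.
So there are at least $(Ma/2)^j(a/2)^j$ such walks, and they all end in $S$.
A walk of this kind is determined by its last vertex and the order of its directions.
Thus at most $(2j)!\le(a/2)^{2j}$ of them have the same last vertex.
Hence $|S|\ge M^j>q^{2D}$, a contradiction.
\end{proof}

We also need a crude exponential bound.
A stronger one is proved in \cite{Crux}, but the following has a short proof.

\begin{lemma}\label{lem:weak}
Let $\ell\ge2$ be an integer.
If a $q$-cubical graph $G$ has no cycle longer than $\ell$, then $\rho(G)\le\frac{10}{9}\log(30\ell)$.
\end{lemma}

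\begin{proof}
A graph with no cycle longer than $\ell$ has treewidth at most $\ell-1$ \cite{Bir}.
So every subgraph $F$ of $G$ has a separation $(A,B)$ of order at most $\ell$ with $|A|,|B|\ge|F|/3$ \cite{RS}.
Let $\kappa=\frac{q-1}{2}\cdot\frac{10}{9}\log(30\ell)$.
We show by induction that $e(F)\le\kappa(|F|-\ell)$ whenever $|F|\ge10\ell$.
If $|F|\le30\ell$, then Lemma \ref{lem:iso} gives $e(F)\le0.9\kappa|F|\le\kappa(|F|-\ell)$.
Otherwise $A$ and $B$ are proper subsets of size at least $10\ell$, and so
$e(F)\le\kappa(|A|+|B|-2\ell)\le\kappa(|F|-\ell)$.
This proves the lemma when $|G|\ge10\ell$.
For smaller $G$ it follows from Lemma \ref{lem:iso}.
\end{proof}

\section{Disjoint cycles in graphs of small order}\label{sec:cover}
\noindent
Here we consider graphs for which Lemma \ref{lem:iso} is nearly tight.
We tile most of such a graph by small subcubes, and join their Hamilton cycles along 4-cycles.
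Tilings by small subcubes were used for random subgraphs of the cube in \cite{CEGKO}.
We obtain ours from the chain-rule argument behind Shearer's entropy inequality \cite{CGFS}.

\begin{lemma}\label{lem:cover}
For every $\eps\in(0,1)$ there is $\delta>0$ such that the following holds for large $D$.
Let $G$ be a $q$-cubical graph with $\rho(G)=D$ and $n\le q^{(1+\delta)D}$ vertices.
Then $G$ contains disjoint cycles, each of length at least $q^{0.9D}$, which together cover at least $(1-\eps)n$ vertices.
\end{lemma}

\begin{proof}
Let $\eta=\eps/70$, and let $M$ be given by Lemma \ref{lem:small}.
Choose an integer $s\ge2$ with $q^s\ge4M$, and set
\[
\theta=\frac{\eta^2}{6M^2q^2},\qquad r=\frac{\max\{2s,4/\theta\}}{\eta}.
\]
Let $\gamma$ be the minimum of $\log|F|-\rho(F)$ over the $q$-cubical graphs $F$ that are not subcubes and have $\log|F|\le2r/\theta$.
Only finitely many values occur, so $\gamma>0$ by Lemma \ref{lem:iso}.
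Put $\delta=\min\{\eta,\theta\gamma/r\}$.
The average degree of $G$ is $d\ge D$, so by Lemma \ref{lem:small},
\begin{equation}\label{eq:small}
\text{at most $\eta dn$ edges meet any given set of at most $n/M$ vertices.}
\end{equation}

For a set $I$ of coordinates, let $G_I$ be the spanning subgraph of $G$ formed by the edges with direction in $I$.
Choose $I$ by including each coordinate independently with probability $p=r/D$.
Independently, let $X=(X_1,\dots,X_N)$ be a uniformly random vertex of $G$.
Let $F$ be the component of $G_I$ containing $X$.

\medskip
{\bf Claim 1:} $F$ is a subcube with probability at least $1-2\theta$.

{\bf Proof of Claim 1.}
All vertices of $F$ agree with $X$ outside $I$.
So for fixed $I$, the chain rule gives
\[
\E_X\log|F|\le h\big((X_i)_{i\in I}\mid (X_i)_{i\notin I}\big)\le\sum_{i\in I}h(X_i\mid X_1,\dots,X_{i-1}).
\]
Averaging over $I$, we get $\E\log|F|\le p\log n\le(1+\delta)r$.
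On the other hand, $\E\rho(F)=\E\rho(G_I)=pD=r$.
Thus the non-negative variable $\log|F|-\rho(F)$ has mean at most $\delta r\le\theta\gamma$.
By Markov's inequality, each of the events $\log|F|>2r/\theta$ and $\log|F|-\rho(F)\ge\gamma$ has probability at most $\theta$.
If neither occurs, then $F$ is a subcube. $\Box$

\medskip
Call a component {\em good} if it is a subcube of dimension greater than $s$, and {\em bad} otherwise.

\medskip
{\bf Claim 2:} The expected number of edges in bad components of $G_I$ is at most $2\eta pdn$.

{\bf Proof of Claim 2.}
Let $Y$ be the degree of $X$ in $G_I$.
Call a vertex {\em typical} if its degree in $G$ lies between $\eta d$ and $Md$.
At most $n/M$ vertices have degree above $Md$.
So by \eqref{eq:small}, the degrees of the non-typical vertices sum to at most $3\eta dn$, and
\[
\E[Y\,\mathbf 1_{X\text{ not typical}}]\le3\eta pd.
\]

The edges at a typical vertex have at least $\eta D$ different directions.
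The number of these directions in $I$ is binomial with mean at least $\eta r$.
By Chebyshev's inequality, it is at most $s$ with probability at most $4/(\eta r)\le\theta$.
Together with Claim 1, this shows that the event ``$X$ is typical and $F$ is bad'' has probability at most $3\theta$.

Given a typical value of $X$, the variable $Y$ has mean at most $Mqr$ and variance at most $Mq^2r$.
Its second moment is therefore at most $2(Mqr)^2$.
By the Cauchy--Schwarz inequality,
\[
\E[Y\,\mathbf 1_{X\text{ typical},\ F\text{ bad}}]\le Mqr\sqrt{6\theta}=\eta r\le\eta pd.
\]
The expectation in the claim equals $\frac n2\E[Y\,\mathbf 1_{F\text{ bad}}]$, so it is at most $2\eta pdn$. $\Box$

\medskip
Call an edge $f$ of $G$ with direction $i$ {\em useful} if the component of $G_{I\cup\{i\}}$ containing $f$ is good.
The set $I\cup\{i\}$ is distributed as $I$ conditioned on $i\in I$.
So the probability that $f$ is not useful is $1/p$ times the probability that $f$ is an edge of a bad component of $G_I$.
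By Claim 2, we may fix $I$ so that all but at most $2\eta dn$ edges of $G$ are useful.

A {\em tile} is a component of $G_I$ that is a subcube of dimension at least $s$.
For each $J\subseteq I$ with $|J|\ge s$, fix a Hamilton cycle of the Hamming graph on the coordinates $J$.
Use this same cycle in every tile whose set of directions is $J$.
We obtain at most $n/q^s$ disjoint cycles.

Now repeat the following operation for as long as possible.
If $uu'$ and $vv'$ are edges of two different current cycles and $uv,u'v'\in E(G)$, replace $uu',vv'$ by $uv,u'v'$ and mark these four vertices.
Each operation turns two cycles into one with the same vertices.
Hence at most $4n/q^s\le n/M$ vertices get marked.
Let $\mathcal Z$ be the final family of cycles.

\medskip
{\bf Claim 3:} If $uv$ is useful and $u,v$ are unmarked, then $u$ and $v$ lie on the same cycle of $\mathcal Z$.

{\bf Proof of Claim 3.}
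Let $i$ be the direction of $uv$.
If $i\in I$, then $u$ and $v$ lie in the same tile.
Otherwise, the component of $G_{I\cup\{i\}}$ containing $uv$ consists of $q$ parallel tiles and all edges of direction $i$ between them.
Let $uu'$ be an edge of the initial cycle in the tile of $u$.
The parallel edge $vv'$ belongs to the initial cycle in the tile of $v$, and $u'v'\in E(G)$.
As $u$ and $v$ are unmarked, neither $uu'$ nor $vv'$ has been removed.
No further operation is possible, so these two edges lie on the same cycle. $\Box$

\medskip
By Claim 3 and \eqref{eq:small}, at least $dn/2-3\eta dn$ edges of $G$ have both ends on one cycle of $\mathcal Z$.
Let $\beta n$ be the number of vertices that lie on no cycle of $\mathcal Z$ of length at least $q^{0.9D}$.
Applying Lemma \ref{lem:iso} to each $G[V(Z)]$ gives
\[
(1-6\eta)Dn\le\sum_{Z\in\mathcal Z}|Z|\log|Z|\le(1-\beta)(1+\delta)Dn+0.9\beta Dn .
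\]
Therefore $\beta\le10(6\eta+\delta)\le\eps$.
\end{proof}

\section{Long paths between two vertices}\label{sec:paths}
\noindent
Let $D$ be a large real number, and put $k=\lceil q^{0.4D}\rceil$.
We say that a $q$-cubical graph $H$ is {\em $D$-robust} if
\begin{itemize}
\item[(R1)] $\rho(H)\ge D-1/D$;
\item[(R2)] more than $d|S|/2$ edges meet $S$, for every $S\subseteq V(H)$ with $1\le|S|\le3k$; and
\item[(R3)] $H$ has no separation $(A,B)$ of order at most $k$ with $|A|,|B|\ge3k$.
\end{itemize}
By (R1) and Lemma \ref{lem:iso}, such a graph has at least $(1-o(1))q^D$ vertices.
By (R2), its minimum degree exceeds $d/2$.

We first note that every $q$-cubical graph $F$ satisfies
\begin{equation}\label{eq:boot}
|F|\ge3k\ \text{ and }\ e(F)>\tfrac d2(|F|-k)\quad\Longrightarrow\quad \log|F|\ge\rho(F)\ge D-1/D .
\end{equation}
Indeed, the hypotheses give $\rho(F)>D(1-k/|F|)\ge2D/3$.
So $|F|>q^{2D/3}$ by Lemma \ref{lem:iso}, and substituting this back proves \eqref{eq:boot}.

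The next proof follows Mader's argument for finding highly connected subgraphs \cite{Mader}.

\begin{lemma}\label{lem:robust}
Every $q$-cubical graph $G$ with $\rho(G)\ge D$ has a $D$-robust subgraph.
\end{lemma}

\begin{proof}
Since $|G|\ge q^D$, the graph $G$ satisfies the hypotheses of \eqref{eq:boot}.
Let $H$ be a subgraph of least order that satisfies them.
Then (R1) holds and $|H|\ge6k$.
If $1\le|S|\le3k$, then $e(H-S)\le\frac d2(|H|-|S|-k)$ by minimality, which gives (R2).
In a separation violating (R3), both $A$ and $B$ would be proper subsets of $V(H)$.
Minimality would then give $e(H)\le\frac d2(|A|+|B|-2k)\le\frac d2(|H|-k)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:link}
A $D$-robust graph $H$ is 2-connected.
If $t\le k$ and $X,Y\subseteq V(H)$ have at least $3t$ vertices each, then $H$ contains $t$ disjoint paths between $X$ and $Y$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a separation of order $s\le k$ with $|A|\le|B|$.
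We claim that $|A|\le3s$.
Otherwise $S=A-B$ has more than $2|A|/3$ vertices.
By (R3) we have $|A|<3k$, so $\log|A|\le2D/3$.
By Lemma \ref{lem:iso}, the number of edges meeting $S$ is at most $e(H[A])\le d|A|/3<d|S|/2$, contrary to (R2).

The claim and the bound on the minimum degree show that $H$ is 2-connected.
The second assertion follows from the claim and Menger's theorem.
\end{proof}

Two cycles joined by many disjoint paths can be merged with little loss.
Arguments of this type are familiar from work on intersections of longest cycles, such as \cite{CFG}.
We need to merge exponentially many cycles while keeping a prescribed edge.

\begin{lemma}\label{lem:merge}
Let $H$ be $D$-robust, and let $x,y$ be distinct vertices of $H$.
Let $Z_0,\dots,Z_m$ be disjoint cycles of $H+xy$, each with at least $3k$ vertices, where $xy\in E(Z_0)$ and $m\le q^{0.12D}$.
Then $H+xy$ has a cycle through $xy$ with at least $\sum_j|Z_j|-o(|H|)$ vertices.
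\end{lemma}

\begin{proof}
We may assume that $m\ge1$.
Let $b=\lfloor q^{0.13D}\rfloor$.
Partition the vertices of each $Z_j$ into $b$ subpaths, called {\em arcs}, with at most $\lceil|Z_j|/b\rceil$ vertices each, so that no arc contains the edge $xy$.
By Lemma \ref{lem:link}, there are $k$ disjoint paths between $Z_0$ and $Z_1\cup\dots\cup Z_m$.
Since $k>mb^2$, two of them join the same arc of $Z_0$ to the same arc of some $Z_j$.
In each of these two arcs, remove the edges and internal vertices of the segment between the ends of the two paths.
Then add the two paths.

The resulting cycle contains $xy$ and is disjoint from the other $m-1$ cycles.
It has at least $(1-1/b)(|Z_0|+|Z_j|)\ge3k$ vertices.
Take it as the new $Z_0$, discard $Z_j$, and repeat.
Each of the $m$ steps decreases the total length by at most $|H|/b$, and $m/b=o(1)$.
\end{proof}

All our results rest on the following theorem.

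\begin{theorem}\label{thm:robust}
Any two distinct vertices $x,y$ of a $D$-robust graph $H$ are joined by a path with at least $\min\{(1-o(1))|H|,\,2q^D\}$ vertices.
\end{theorem}

\begin{proof}
Let $n=|H|$, and let $P$ be a longest path from $x$ to $y$.
We may assume that $|P|<2q^D$.
Let $M$ be given by Lemma \ref{lem:small} for $\eta=1/40$.

\medskip
{\bf Claim 1:} $n\le M|P|$.

{\bf Proof of Claim 1.}
Otherwise at most $Dn/40$ edges meet $V(P)$, and so
\[
\rho(H-V(P))\ge D-1/D-D/20\ge0.9D.
\]
By Lemma \ref{lem:weak}, $H-V(P)$ has a cycle $C$ with $|C|>q^{0.7D}$.

We find two disjoint paths between $P$ and $C$ whose ends on $P$ are at distance $O(q^{0.6D})$ along $P$.
If $|P|\le5$, they exist because $H$ is 2-connected.
Otherwise let $t=\min\{k,\lfloor|P|/3\rfloor\}\ge2$.
Lemma \ref{lem:link} gives $t$ disjoint paths between $P$ and $C$.
Two of them have ends at distance at most $|P|/(t-1)\le\max\{8,2q^D/(k-1)\}$ along $P$, as required.

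Replace the segment of $P$ between these ends by the two paths together with the longer segment of $C$ joining them.
As $|C|/2>q^{0.7D}/2$, this gives a longer path from $x$ to $y$, a contradiction. $\Box$

\medskip
Consequently $q^{D-1}\le n\le2Mq^D$ and $|P|\ge n/M>3k+1$.
By Lemma \ref{lem:small}, only $o(Dn)$ edges meet any set of $o(n)$ vertices.

\medskip
{\bf Claim 2:} $H+xy$ has a cycle $Z_0$ through $xy$ with $3k\le|Z_0|=o(n)$.

{\bf Proof of Claim 2.}
Let $S$ consist of the first $3k$ vertices of $P$, starting from $x$, and let $w$ be the next vertex.
Let $R$ be a shortest path from $w$ to $y$ in $H-S$.
Every vertex of $H-S$ has at most three neighbors on $R$, and $|S|=o(n)$.
Summing the degrees of the vertices of $R$ gives $d|R|/2\le3n+o(Dn)$.
Hence $|R|=o(n)$.
The segment of $P$ from $x$ to $w$, the path $R$ and the edge $xy$ form the required cycle. $\Box$

\medskip
Let $H'=H-V(Z_0)$.
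Then $\rho(H')\ge(1-o(1))D$ and $\log|H'|\le D+O(1)$.
So Lemma \ref{lem:cover} applies to $H'$, with $\rho(H')$ in place of $D$ and with any fixed $\eps$.
We obtain disjoint cycles $Z_1,\dots,Z_m$ in $H'$, each of length at least $q^{0.89D}$, which cover $(1-o(1))n$ vertices.
Here $m\le2Mq^{0.11D}\le q^{0.12D}$.
By Lemma \ref{lem:merge}, $H+xy$ has a cycle through $xy$ with $(1-o(1))n$ vertices.
Deleting $xy$ gives the desired path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
By Lemma \ref{lem:robust}, $G$ has a $D$-robust subgraph $H$.
Since $G+xy$ is 2-connected, it has two disjoint paths, possibly trivial, between $\{x,y\}$ and $V(H)$.
Neither of them uses the edge $xy$.
By Theorem \ref{thm:robust}, their ends are joined in $H$ by a path with at least $(1-o(1))q^D$ vertices.
The union of the three paths is the required path.
\end{proof}

\section{Long cycles}\label{sec:cycles}
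\noindent
Since the ends in Theorem \ref{thm:robust} are arbitrary, lengths found in disjoint subgraphs can be added.
This is the counterpart of the treatment of separations of order two in \cite{LM}.

\begin{lemma}\label{lem:two}
Let $G$ be a 2-connected $q$-cubical graph with disjoint subgraphs $G_1,G_2$ such that $\rho(G_1)\ge D-o(1)$ and $\rho(G_2)\ge D-\frac2{q-1}-o(1)$.
Then $G$ has a cycle of length at least $(1+\sigma-o(1))q^D$.
\end{lemma}

\begin{proof}
For $i=1,2$, Lemma \ref{lem:robust} gives a $\rho(G_i)$-robust subgraph $H_i$ of $G_i$.
Take two disjoint paths between $H_1$ and $H_2$.
By Theorem \ref{thm:robust}, their ends in $H_i$ are joined by a path of $H_i$ with at least $(1-o(1))q^{\rho(G_i)}$ vertices.
The four paths form the required cycle.
\end{proof}

In the rest of this section $d$ is a large integer.
If a $q$-cubical graph $G$ has $n$ vertices and more than $d(n-1)/2$ edges, then $n\ge2$ and $\rho(G)>D(1-1/n)\ge D/2$.
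So $n>q^{D/2}$ by Lemma \ref{lem:iso}, and therefore
\begin{equation}\label{eq:dense}
\log n\ge\rho(G)\ge D-1/D .
\end{equation}
When $D$ is an integer, a {\em near-cube} is a graph obtained from a subcube of dimension $D$ by deleting fewer than $d/2$ edges.
The next lemma deals with the orders for which the error term in Theorem \ref{thm:robust} matters.

\begin{lemma}\label{lem:gap}
Fix $0<\eps<\sigma$ and let $d$ be large.
Let $G$ be a $q$-cubical graph with $n$ vertices, more than $d(n-1)/2$ edges, and minimum degree greater than $d/2$.
\begin{enumerate}
\item If $D$ is not an integer, then $n\ge(1+c_1)q^D$ for a constant $c_1>0$.
\item If $D$ is an integer and $n\le(1+\sigma-\eps)q^D$, then $G$ is a near-cube.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the extremal $n$-vertex graph of Theorem \ref{thm:lindsey}, so that $e(L)\ge e(G)$.

Suppose that the first statement fails.
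By \eqref{eq:dense}, there is then a sequence of examples with $D\to\infty$, $\log n=D+o(1)$ and $\Phi(L)=o(n)$.
Define the integer $t$ by $q^t<n\le q^{t+1}$.
The leading non-constant coordinate of $L$ has a distribution $\pi$ with $\pi_{\max}=q^t/n$.
Since $D$ is at distance at least $1/(q-1)$ from every integer, $\pi_{\max}$ is bounded away from both $1$ and $1/q$.
Thus $1-\pi_{\max}$ and $1-h(\pi)$ are bounded away from zero.
This contradicts \eqref{eq:split} for $L$.

We turn to the second statement.

\medskip
{\bf Claim 1:} $n\le q^D+1$.

{\bf Proof of Claim 1.}
Suppose that $n=q^D+s$ with $2\le s\le(\sigma-\eps)q^D$.
The graph $L$ consists of a subcube of dimension $D$ and $s$ further vertices, each with one neighbor in that subcube.
By Lemma \ref{lem:iso},
\[
\tfrac d2(q^D+s-1)<e(L)\le\tfrac d2q^D+s+\tfrac{q-1}2s\log s .
\]
Equivalently, $s\,(d-2-(q-1)\log s)<d$.
As $(q-1)\log\sigma=-2$, the bracket is at least the constant $c=-(q-1)\log(1-\eps/\sigma)>0$.
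So $s<d/c$.
But then the bracket is at least $d/2$, and $s\ge2$ gives a contradiction. $\Box$

\medskip
{\bf Claim 2:} $G$ is contained in a subcube $Q$ of dimension $D$.

{\bf Proof of Claim 2.}
By Claim 1, $\Phi(G)<n\log n-D(n-1)\le D+O(1)$.
Consider a coordinate $i$ that is not constant on $V(G)$, with distribution $\pi$.
Each value taken by this coordinate induces a subgraph with minimum degree greater than $d/2-(q-1)$.
By Lemma \ref{lem:iso}, this subgraph has at least $q^{D/2-1}$ vertices.
So $n(1-\pi_{\max})\ge q^{D/2-1}$.
Now \eqref{eq:split} gives first $n(1-h(\pi))=O(D)$, and then $2e_i/(q-1)\ge n-O(D)$.

If there were $D+1$ non-constant coordinates, we would have $\rho(G)\ge D+1-O(D^2/n)>\log n$, which is impossible.
Since $n>q^{D-1}$ by \eqref{eq:dense}, there are exactly $D$ of them. $\Box$

\medskip
Let $z=q^D-n$.
By \eqref{eq:dense}, $z\le q^{D-1}$.
Suppose that $z\ge1$.
As $Q$ is $d$-regular, Lemma \ref{lem:iso} shows that at least $(q-1)z(D-\log z)$ edges of $Q$ join $V(Q)-V(G)$ to $V(G)$.
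This expression is concave in $z$, and it is at least $d$ both for $z=1$ and for $z=q^{D-1}$.
Hence $2e(G)\le dn-d$, a contradiction.
So $n=q^D$ and $e(G)>e(Q)-d/2$.
\end{proof}

\begin{lemma}\label{lem:main}
Fix $0<\eps<\sigma$ and let $d$ be large.
Let $G$ be a $q$-cubical graph with more than $d(|G|-1)/2$ edges.
If $D$ is not an integer, then $G$ has a cycle of length at least $q^D$.
If $D$ is an integer, then $G$ contains a near-cube or a cycle of length at least $(1+\sigma-\eps)q^D$.
\end{lemma}

\begin{proof}
Passing to a subgraph, we may assume that no non-empty subgraph of smaller order satisfies the hypothesis.
Let $n=|G|$, which is large by \eqref{eq:dense}.
By minimality,
\begin{equation}\label{eq:min}
\text{more than $d|S|/2$ edges meet $S$, whenever $\emptyset\ne S\subsetneq V(G)$.}
\end{equation}
Also $G$ is 2-connected.
Indeed, a separation $(A,B)$ of order at most one into proper subsets would give $e(G)\le\frac d2(|A|+|B|-2)\le\frac d2(n-1)$.
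By \eqref{eq:dense} and \eqref{eq:min}, $G$ satisfies (R1) and (R2).

Suppose that $G$ also satisfies (R3).
Applying Theorem \ref{thm:robust} to the ends of an edge gives a cycle of length at least $\min\{(1-o(1))n,2q^D\}$.
Since $\sigma<1$, the conclusion follows from Lemma \ref{lem:gap} with $\eps/2$ in place of $\eps$.

So we may assume that $G$ has a separation $(A,B)$ of order at most $k$ with $|A|,|B|\ge3k$.
By \eqref{eq:min}, $e(G[A])>\frac d2|A-B|\ge\frac d2(|A|-k)$, and likewise for $B$.
By \eqref{eq:boot}, both $\rho(G[A])$ and $\rho(G[B])$ are at least $D-1/D$, and $|B|\ge q^{D-1}$.

Let $S=A\cap B$, and let $d_S(v)$ be the number of neighbors of $v$ in $S$.
Two vertices of $K_q^N$ have at most $q$ common neighbors.
So the number of edges of $G[B]$ meeting $S$ is at most
\[
\binom{|S|}2+\sum_{v\in B-S}\left(1+\binom{d_S(v)}2\right)\le|B|+(q+1)\binom k2=(1+o(1))|B| .
\]
It follows that $\rho(G[B-A])\ge D-\frac2{q-1}-o(1)$.
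Lemma \ref{lem:two}, applied to $G[A]$ and $G[B-A]$, gives a cycle of length at least $(1+\sigma-o(1))q^D$.
This suffices whether or not $D$ is an integer.
\end{proof}

We can now deduce the two remaining theorems.

\medskip
\noindent{\bf Theorem \ref{thm:cycle}.}
{\em Let $d$ be a sufficiently large integer.
Every $q$-cubical graph with $n$ vertices and more than $d(n-1)/2$ edges has a cycle of length at least $q^{d/(q-1)}$.}

\begin{proof}
By Lemma \ref{lem:main} with $\eps=\sigma/2$, it is enough to show that a near-cube is Hamiltonian.
Apply a uniformly random automorphism of $K_q^D$ to a fixed Hamilton cycle.
By edge-transitivity, the image contains any given edge with probability $2/d$.
Fewer than $d/2$ edges were deleted, so some image avoids all of them.
\end{proof}

\noindent{\bf Theorem \ref{thm:stab}.}
{\em Let $\eps>0$ and let $D$ be a sufficiently large integer.
A 2-connected $q$-cubical graph with average degree at least $(q-1)D$ either is a subcube of dimension $D$, or has a cycle of length at least $(1+\sigma-\eps)q^D$.}

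\begin{proof}
Let $G$ be such a graph, and assume as we may that $\eps<\sigma$.
By Lemma \ref{lem:main}, we may suppose that $G$ contains a near-cube spanning a subcube $Q$.
Let $R=V(G)-V(Q)$.
If $R$ is empty, then the degree condition forces $G=Q$.
Otherwise, since each vertex of $R$ has at most one neighbor in $Q$,
\[
e(G[R])\ge\tfrac d2|G|-\tfrac d2|Q|-|R|=\left(\tfrac d2-1\right)|R| .
\]
Thus $\rho(G[R])\ge D-\frac2{q-1}$, and Lemma \ref{lem:two} applies to the near-cube and $G[R]$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\noindent
Paths and even cycles are subgraphs of hypercubes, and hence so are their Cartesian products.
The case $q=2$ of our theorems therefore applies to finite subgraphs of $\mathbb Z^N$ and to subgraphs of tori with even side lengths.

The integrality of $d$ in Theorem \ref{thm:cycle} is necessary.
Two copies of $Q_j$ sharing one vertex form a graph with average degree greater than $j$ and no cycle longer than $2^j$.
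For real $d$, Lemma \ref{lem:robust} and Theorem \ref{thm:robust} still show that average degree $d$ forces a cycle of length at least $(1-o(1))q^{d/(q-1)}$.

Our argument needs $d$ to be very large, mainly because of Lemma \ref{lem:cover}, and we have not estimated the threshold.
We expect that no threshold is needed for the hypercube.

\begin{conjecture}
For every integer $d\ge2$, every subgraph of a hypercube with $n\ge1$ vertices and more than $d(n-1)/2$ edges has a cycle of length at least $2^d$.
\end{conjecture}

\noindent This would settle Conjecture \ref{conj:cube} for the remaining integers $d$.

\end{document}
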